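\documentclass[a4paper,11pt]{amsart}

\usepackage[left=1.4in,right=1.4in,top=1.3in,bottom=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\cgC}{\mathcal{C}}
\newcommand{\cgG}{\mathcal{G}}
\newcommand{\cgS}{\mathcal{S}}
\newcommand{\cgT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}

\let\leq\leqslant
\let\geq\geqslant

\title[Smaller triangle-free families of segments]{Smaller triangle-free families of line segments with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Erd\H{o}s, Pawlik et al.\ showed that triangle-free families of line segments in the plane can require $k$ colors for every $k$.
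Their families represent Burling graphs and have $2^{\Theta(2^k)}$ members.
We construct such families with only $2^{O(\varphi^k)}$ members, where $\varphi=1.618\ldots$ is the golden ratio.
This raises the lower bound on the maximum chromatic number of a triangle-free family of $n$ segments from $\log_2\log_2n+O(1)$ to $1.44\log_2\log_2n-O(1)$.
We also show that every Burling graph on $n$ vertices has chromatic number at most $\log_2\log_2n+4$, so Burling graphs are not extremal for this problem.
\end{abstract}

\maketitle

\section{Introduction}

A coloring of the vertices of a graph $G$ is \emph{proper} if the two ends of every edge get different colors.
The \emph{chromatic number} $\chi(G)$ is the least number of colors in such a coloring.
A graph with no three pairwise adjacent vertices is \emph{triangle-free}.
Classical constructions of Zykov \cite{Zyk49} and Tutte \cite{Des54} show that triangle-free graphs have unbounded chromatic number.

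We regard a finite family of sets as a graph, its \emph{intersection graph}, in which two sets are adjacent when they have a common point.
Logarithms are binary unless another base is shown, and $\varphi=(1+\sqrt5)/2$.

Triangle-free families of axis-aligned rectangles have bounded chromatic number \cite{AG60}.
Burling \cite{Bur65} found a sequence of graphs showing that this fails for boxes in $\RR^3$.
The induced subgraphs of its members are now called \emph{Burling graphs}.
Pawlik, Kozik, Krawczyk, Laso\'n, Micek, Trotter and Walczak \cite{PKK+14} represented these graphs by line segments in the plane, which settled a question of Erd\H{o}s in the negative.
Their triangle-free family with chromatic number $k$ has $\Theta(2^{2^{k-2}})$ segments, so $n$ segments force $\log\log n+O(1)$ colors.
They asked how large the chromatic number of a triangle-free family of $n$ segments can be.
A theorem of McGuinness \cite{McG00} gives the upper bound $O(\log n)$.

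To our knowledge, the lower bound has not been improved since, and several results point to the special role of Burling graphs in the plane.
Their order of growth is optimal for triangle-free families of rectangle boundaries \cite{KPW15} and of L-shapes \cite{Wal20}.
Abrishami et al.\ \cite{ABD+26} proved that every triangle-free family of curves with large chromatic number contains a Burling graph with large chromatic number as an induced subgraph.
Faster growth is known in other settings.
Krawczyk and Walczak \cite{KW17} obtained it for curves when triangles are allowed, and Tomon \cite{Tom26} obtained it for triangle-free families of boxes in $\RR^3$.

We show that segments can do better than Burling graphs.
For every $k$, we construct a triangle-free family of at most $2^{\varphi^{k+6}}$ segments that requires $k$ colors.
Thus, where the construction of \cite{PKK+14} uses $N$ segments, ours uses $2^{O((\log N)^{0.695})}=N^{o(1)}$.
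In terms of the number $n$ of segments, the new lower bound is
\begin{equation*}
\log_\varphi\log n-7=(1.4404\ldots)\log\log n-7.
\end{equation*}
In Section~\ref{sec:remarks}, we prove that no Burling graph on $n\geq2$ vertices needs more than $\log\log n+4$ colors.
Our lower bound is still of order $\log\log n$, and we do not know whether its leading constant is best possible.

The proof uses the nesting of probes and roots from \cite{PKK+14}, and it collects one new color from each of several smaller graphs, as in Zykov's construction.
The new feature is that every root sends probes in two directions, and we force \emph{the same} colors to appear on both.
Two crossing segments drawn along these probes then need two further colors rather than one.
To make a color appear twice, we apply the pigeonhole principle to an independent set, as in Tutte's construction.
A related idea, counting the colors present on both sides of a bipartite graph, is used in lower bounds for on-line coloring \cite{GKMZ14}.

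\section{Proof}\label{sec:proof}

\begin{theorem}\label{thm:main}
For every integer\/ $k\geq1$, there is a triangle-free family\/ $\cgS$ of at most\/ $2^{\varphi^{k+6}}$ line segments in the plane with\/ $\chi(\cgS)\geq k$.
Consequently, for every\/ $n\geq2$, some triangle-free family of\/ $n$ segments has chromatic number greater than\/ $\log_\varphi\log n-7$.
\end{theorem}

The induction requires families with some additional structure.
We define this structure, show that it is preserved by three operations, and then combine the operations.

Let $\cgS$ be a finite family of segments, all of positive finite slope.
Suppose that every $S\in\cgS$ has a distinguished point, its \emph{mark}, which lies in the interior of $S$ and on no other segment.
Suppose also that we are given finitely many points, called \emph{roots}, that lie on no segment.
Marks and roots together are called \emph{sources}.
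Every source has two \emph{probes}: the closed horizontal ray going from it to the right, and the closed vertical ray going from it upwards.
We call all this a \emph{configuration} if the following conditions hold:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep,leftmargin=*,widest=iii]
\item The sources and the endpoints of the segments have pairwise distinct $x$-coordinates and pairwise distinct $y$-coordinates.
Any two segments that intersect cross at a single point interior to both.
\item The family $\cgS$ is triangle-free.
\item No two intersecting segments meet a common probe.
\item If a horizontal probe and a vertical probe intersect and both meet a segment $S$, then they are the two probes of the mark of $S$.
\end{enumerate}
The two probes of one source always intersect.
In particular, by (iv), no segment meets both probes of a root.
By a coloring of a configuration we mean a coloring of its segments.

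Call two objects (segments or probes) \emph{tied} if they are equal, or they are the two probes of one source, or they are a segment and a probe of its mark.
By (i) and the choice of the sources, two objects that are not tied either are at positive distance or cross at a single point interior to both.
Therefore, sufficiently small translates of two such objects intersect if and only if the objects themselves do.
We refer to this fact as \emph{stability}.

The first operation replaces every segment by several parallel copies and puts roots between them; see Figure~\ref{fig:bundle}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[thick] (0.25,-0.25)--(4.25,3.75);
\draw[thick] (0,0)--(4,4);
\draw[thick] (-0.25,0.25)--(3.75,4.25);
\draw[dashed,->] (1.3,1.05)--(5.2,1.05);
\draw[dashed,->] (1.3,1.05)--(1.3,4.7);
\draw[dashed,->] (2.6,2.85)--(5.2,2.85);
\draw[dashed,->] (2.6,2.85)--(2.6,4.7);
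\fill (1.3,1.05) circle (2pt);
\fill (2.6,2.85) circle (2pt);
\end{tikzpicture}
\caption{A bundle of three segments, its two roots and their probes (the marks are not shown)}
\label{fig:bundle}
\end{figure}

\begin{lemma}[Splitting]\label{lem:split}
Let\/ $\cgC$ be a configuration with\/ $n$ segments, and let\/ $t\geq2$.
There is a configuration with\/ $(t-1)n$ roots whose segments form\/ $n$ \emph{bundles} of size\/ $t$, one for each segment of\/ $\cgC$, such that
\begin{enumerate}[label=\textup{(\alph*)},noitemsep,leftmargin=*]
\item segments from different bundles intersect if and only if the corresponding segments of\/ $\cgC$ do;
\item for any two segments in one bundle, there is a root whose horizontal probe meets one of them and whose vertical probe meets the other.
\end{enumerate}
\end{lemma}

\begin{proof}
On every segment $S$ of $\cgC$, choose distinct points $z_1,\ldots,z_{2t-1}$ from left to right, all very close to the mark of $S$.
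After these points are fixed, choose a sufficiently small $\delta>0$.
Let $S_j$ and $z'_j$ be the translates of $S$ and $z_j$ by the vector $(-j\delta,j\delta)$.
The bundle of $S$ consists of the segments $S_j$ with $j$ odd, and the mark of $S_j$ is $z'_j$.
The points $z'_j$ with $j$ even are the roots.
The sources of $\cgC$ are discarded.

Condition (i) holds, and every new source avoids all segments except the one it marks.
Stability gives (a).
The segments in a bundle are pairwise disjoint, so (ii) follows.

Since $S$ has positive slope and $\delta$ is small, the points $z'_1,\ldots,z'_{2t-1}$ are strictly increasing in both coordinates.
Hence
\begin{equation}\label{eq:chain}
\text{the probes of $z'_i$ are disjoint from the probes of $z'_j$ whenever $i\neq j$.}
\end{equation}
Moreover, the horizontal probe of $z'_j$ meets $S_i$ exactly when $i\leq j$, and the vertical probe of $z'_j$ meets $S_i$ exactly when $i\geq j$.
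This gives (b), as there is an even number between any two odd ones.

Every new segment or probe is a small translate of an object of $\cgC$, which we call its \emph{original}.
If two new objects intersect, then so do their originals: this is trivial when the originals are tied, and it follows from stability otherwise.
Two intersecting new segments have distinct originals, so (iii) is inherited from $\cgC$.

To verify (iv), suppose that a horizontal and a vertical probe intersect and both meet $S_i$.
By (iv) for $\cgC$, their originals are the two probes of the mark of $S$.
By \eqref{eq:chain}, they start at the same point $z'_j$.
Then $i\leq j$ and $i\geq j$, so this point is the mark of $S_i$.
\end{proof}

The second operation nests one configuration inside another.

\begin{lemma}[Substitution]\label{lem:subst}
Let\/ $\cgC$ and\/ $\cgC'$ be configurations.
Replace every root\/ $\rho$ of\/ $\cgC$ by a scaled and translated copy of\/ $\cgC'$ whose segments and sources lie in a sufficiently small disk around\/ $\rho$.
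The result is a configuration.
Every probe starting in the copy at\/ $\rho$ meets the same segments of\/ $\cgC$ as the parallel probe of\/ $\rho$.
\end{lemma}

\begin{proof}
Condition (i) holds when the disks are small, and the last assertion follows from stability.
A root $\rho$ of $\cgC$ lies on no segment and on no probe of another source.
Hence the segments of the copy at $\rho$ meet only segments and probes of that copy.
This gives (ii) and (iii).

Suppose that a horizontal and a vertical probe intersect and both meet a segment $S$.
If $S$ belongs to a copy of $\cgC'$, then so do both probes, and we apply (iv) for $\cgC'$.
If $S$ belongs to $\cgC$, replace each of the two probes that starts in a copy by the parallel probe of the corresponding root.
We obtain two intersecting probes of $\cgC$ that meet $S$.
By (iv) for $\cgC$, both start at the mark of $S$.
So no replacement took place, and (iv) holds.
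\end{proof}

The third operation turns the probes of the roots into segments.

\begin{lemma}[Closing]\label{lem:close}
Let\/ $\cgC$ be a configuration.
There is a configuration with no roots that consists of the segments of\/ $\cgC$ and two new segments\/ $H_\rho$ and\/ $V_\rho$ for every root\/ $\rho$ of\/ $\cgC$, with the following properties.
The segments\/ $H_\rho$ and\/ $V_\rho$ intersect, and they meet the same segments of\/ $\cgC$ as the horizontal and the vertical probe of\/ $\rho$, respectively.
\end{lemma}

\begin{proof}
We can assume that the segments and sources of $\cgC$ lie in the open square $(0,1)^2$.
The old segments keep their marks.
Choose a small $\varepsilon>0$.
For a root $\rho=(a,b)$, start with
\begin{align*}
H_\rho&=[a-\varepsilon,3]\times\{b\},&&\text{marked at }(1+b,b),\\
V_\rho&=\{a\}\times[b-\varepsilon,3],&&\text{marked at }(a,1+a).
\end{align*}
Rotate each new segment about its mark by an angle much smaller than $\varepsilon$, so that its slope becomes positive and finite.
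Then discard the roots, and adjust the lengths of the new segments slightly so that (i) holds.
Call the new segments $H$-segments and $V$-segments.
When $\varepsilon$ and the angles are small enough, we have the following facts, together with their counterparts in which the two directions are exchanged.
\begin{enumerate}[label=(\arabic*),noitemsep,leftmargin=*]
\item The $H$-segments are pairwise disjoint.
\item An old segment, or the vertical probe of an old mark, meets $H_\rho$ if and only if it meets the horizontal probe of $\rho$.
\item The segments $H_\rho$ and $V_\sigma$ intersect if and only if the horizontal probe of $\rho$ meets the vertical probe of $\sigma$.
This includes the case $\rho=\sigma$.
\item The only horizontal probe of the new configuration that meets $H_\rho$ starts at the mark of $H_\rho$.
\item The probes of the mark of $H_\rho$ meet no segments other than $H$-segments.
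\end{enumerate}
It remains to check (ii)--(iv).

By (1), a triangle contains at most one $H$-segment and at most one $V$-segment.
By (2) and (3), a triangle with zero, one or two new segments would contradict (ii), (iii) or (iv) for $\cgC$, respectively.
This proves (ii).

Condition (iii) holds for the probes of new marks by (1) and (5).
Let $P$ be a probe of an old mark, say a vertical one.
It meets only old segments and $H$-segments.
Among these, two old segments are disjoint by (iii) for $\cgC$, and two $H$-segments are disjoint by (1).
Suppose that $P$ meets an old segment $S$ and a segment $H_\rho$ that intersects $S$.
By (2), the horizontal probe of $\rho$ meets both $P$ and $S$, contrary to (iv) for $\cgC$.
This proves (iii).

Finally, suppose that a horizontal probe $P$ and a vertical probe $Q$ intersect and both meet a segment $S$.
If $S$ is old, then $P$ and $Q$ start at old marks by (5), and we apply (iv) for $\cgC$.
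Otherwise, by symmetry, let $S=H_\rho$ with $\rho=(a,b)$.
By (4), the probe $P$ starts at $(1+b,b)$.
Thus $Q$ lies to the right of the line $x=1$, so it starts at the mark $(1+b',b')$ of some $H$-segment.
Since $P$ and $Q$ intersect, we have $1+b'\geq1+b$ and $b'\leq b$.
Hence $b'=b$, and both probes start at the mark of $S$.
\end{proof}

We can now state the inductive form of the theorem.

\begin{lemma}\label{lem:induction}
There are configurations\/ $\cgG_1,\cgG_2,\ldots$ such that\/ $\chi(\cgG_k)\geq k$ and the numbers\/ $n_k$ of their segments satisfy\/ $n_1=1$ and
\begin{equation}\label{eq:size}
n_k\leq5(k-1)^{k-2}\prod_{i=1}^{k-2}n_i\qquad\text{for }k\geq2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cgG_1$ be a single marked segment of positive slope.
Let $k\geq2$, and suppose that the earlier configurations have been constructed.

We define configurations $\cgT_0,\ldots,\cgT_{k-2}$.
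The first one has one root and no segments.
For $1\leq i\leq k-2$, split $\cgG_i$ into bundles of size $k$ by Lemma~\ref{lem:split}, and substitute the result for every root of $\cgT_{i-1}$ by Lemma~\ref{lem:subst}.
This gives $\cgT_i$.
Finally, let $\cgG_k$ be obtained from $\cgT_{k-2}$ by Lemma~\ref{lem:close}.

Given a coloring, call a color \emph{doubled} at a root if each of the two probes of that root meets a segment of this color.
We claim that for every proper coloring of $\cgT_i$ with fewer than $k$ colors, at least $i$ colors are doubled at some root of $\cgT_i$.

There is nothing to prove for $i=0$.
Let $i\geq1$, and consider such a coloring of $\cgT_i$.
By the claim for $\cgT_{i-1}$, there are a root $\rho$ of $\cgT_{i-1}$ and a set $C$ of exactly $i-1$ colors, all doubled at $\rho$.
By Lemma~\ref{lem:subst}, these colors are doubled at every root of the copy substituted for $\rho$.
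Each bundle of this copy has $k$ segments, so some color occurs on two of them.
Assign such a color to the corresponding segment of $\cgG_i$.
By Lemma~\ref{lem:split}\,(a), this is a proper coloring of $\cgG_i$, and so it uses at least $i$ colors.
Therefore some bundle contains two segments of the same color $c\notin C$.
By Lemma~\ref{lem:split}\,(b), the color $c$ is doubled at some root of the copy.
All $i$ colors of $C\cup\{c\}$ are doubled at that root, which proves the claim.

Suppose that $\cgG_k$ has a proper coloring with fewer than $k$ colors.
By the claim, $k-2$ colors are doubled at some root $\rho$ of $\cgT_{k-2}$.
Neither $H_\rho$ nor $V_\rho$ has any of these colors, and these two segments intersect.
So at least $k$ colors are used, a contradiction.
Hence $\chi(\cgG_k)\geq k$.

It remains to count the segments.
We have $n_2=2$, so let $k\geq3$.
If $r_i$ is the number of roots of $\cgT_i$, then $r_0=1$ and $r_i=(k-1)n_ir_{i-1}\geq2r_{i-1}$.
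The step from $\cgT_{i-1}$ to $\cgT_i$ adds $kn_ir_{i-1}\leq\frac32r_i$ segments.
Thus
\begin{equation*}
n_k\leq\tfrac32(r_1+\cdots+r_{k-2})+2r_{k-2}\leq5r_{k-2},
\end{equation*}
which is \eqref{eq:size}.
\end{proof}

The factor $n_{k-1}$ is absent from \eqref{eq:size}, and this is where the golden ratio comes from.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The segments of $\cgG_k$ form a triangle-free family with chromatic number at least $k$.
To bound its size, let $b_k=\log(n_1\cdots n_k)$, so that $b_0=b_1=0$.
Since $5(k-1)^{k-2}\leq2^{k^2}$, the inequality \eqref{eq:size} gives
\begin{equation*}
b_k\leq b_{k-1}+b_{k-2}+k^2\qquad\text{for }k\geq2.
\end{equation*}
As $\varphi^{k-1}+\varphi^{k-2}=\varphi^k$, induction yields $b_k\leq\varphi^k\sum_{j=1}^kj^2\varphi^{-j}$.
For $x=\varphi^{-1}$ we have $x+x^2=1$, and hence
\begin{equation*}
\sum_{j\geq1}j^2x^j=\frac{x+x^2}{(1-x)^3}=\varphi^6.
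\end{equation*}
Therefore $\log n_k\leq b_k\leq\varphi^{k+6}$.

For the second assertion, let $k=\lfloor\log_\varphi\log n\rfloor-6$.
The assertion is trivial if $k\leq0$.
Otherwise $n_k\leq n$, and we add $n-n_k$ isolated segments to those of $\cgG_k$.
\end{proof}

\section{Remarks}\label{sec:remarks}

No choice of Burling graphs could give Theorem~\ref{thm:main}.
Krawczyk, Pawlik and Walczak \cite{KPW15} proved the bound $O(\log\log n)$ for a class containing all Burling graphs.
Their method, also used in \cite{KW17}, combines heavy paths with on-line coloring.
Applied to Burling graphs directly, it gives the exact leading constant.

\begin{theorem}\label{thm:burling}
Every Burling graph on\/ $n\geq2$ vertices has chromatic number at most\/ $\log\log n+4$.
\end{theorem}

We use the following description, due to Pournajafi and Trotignon \cite{PT23}.
Let $T$ be a rooted tree in which every non-leaf has one distinguished child, its \emph{last-born}.
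Write $p(v)$ for the parent of $v$.
If $v$ is the root or a last-born, let $c(v)=\emptyset$.
For every other vertex $v$, let $c(v)$ be a possibly empty downward path in $T$ starting at the last-born of $p(v)$.
Join every vertex $v$ to all vertices of $c(v)$.
The Burling graphs are exactly the induced subgraphs of the graphs on $V(T)$ obtained in this way.

\begin{proof}[Proof of Theorem~\ref{thm:burling}]
Let $G$ be such an induced subgraph with $n$ vertices.
Order $V(T)$ by a depth-first preorder that visits every last-born before its siblings.
All vertices of $c(v)$ precede $v$, so the earlier neighbors of $v$ in $G$ lie in $c(v)$.

Define a second tree $T'$ with the same vertices and the same root.
The parent of a non-root vertex $v$ in $T'$ is the last vertex of $c(v)$ if $c(v)\neq\emptyset$, and it is $p(v)$ otherwise.
This is a tree, because every vertex comes after its parent in our order.
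For every non-root vertex $v$, there is a downward path $P(v)$ in $T'$ from $p(v)$ to $v$, and all its vertices lie in the subtree of $T$ rooted at $p(v)$.
This follows by induction along the order: if $c(v)=(u_1,\ldots,u_m)$, then $P(v)$ is the concatenation of $P(u_1),\ldots,P(u_m)$ and the edge of $T'$ that enters $v$.

Call the edge of $T'$ from a vertex $x$ to its child $y$ \emph{heavy} if the subtree of $T'$ rooted at $y$ contains more than half of the vertices of $G$ in the subtree rooted at $x$.
Call the other edges \emph{light}.
At most one heavy edge goes down from each vertex.
Let $w(v)$ be the number of light edges on $P(v)$, and let $w(v)=0$ for the root.
For every $v\in V(G)$, we have
\begin{equation}\label{eq:weight}
\sum_{u\in c(v)}w(u)\leq w(v)\leq\log n.
\end{equation}

Color the vertices of $G$ with $w\geq1$ in our order, giving each the least positive integer not used on its earlier neighbors.
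We claim that a vertex $v$ of color $j\geq2$ satisfies $w(v)\geq2^{j-2}$.
Indeed, $c(v)$ contains vertices of all colors $1,\ldots,j-1$, so \eqref{eq:weight} and induction give $w(v)\geq1+\sum_{i=2}^{j-1}2^{i-2}=2^{j-2}$.
Thus at most $\log\log n+2$ colors are used.

Now suppose that $w(v)=w(v')=0$ and $u\in c(v)\cap c(v')$.
Both $v$ and $v'$ are reached from $u$ by going down along heavy edges.
So one of them, say $v$, lies on the part of $P(v')$ from $u$ to $v'$.
All vertices of that part other than $v'$ lie in the subtree of $T$ rooted at $u$.
The vertex $v$ does not, since $u$ belongs to the subtree of a sibling of $v$.
Hence $v=v'$.
It follows that in the subgraph of $G$ induced on the vertices with $w=0$, every vertex has at most one later neighbor.
This subgraph is a forest, and two more colors suffice for it.
\end{proof}

Theorem~\ref{thm:burling} shows that the construction of \cite{PKK+14} is optimal among Burling graphs up to an additive constant in the chromatic number.
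It also shows that the theorem of Abrishami et al.\ \cite{ABD+26} must lose at least a constant factor, already for triangle-free families of segments.
Indeed, $\chi(\cgG_k)\geq k$, while every Burling graph induced in $\cgG_k$ has chromatic number at most $(k+6)\log\varphi+4<0.7k+9$.

\section{Problems}\label{sec:problems}

\begin{problem}
Is the maximum chromatic number of a triangle-free family of $n$ segments equal to $\log_\varphi\log n+O(1)$?
\end{problem}

Theorem~\ref{thm:main} gives the lower bound.
We have no matching upper bound, and we know of no better construction even if arbitrary curves are allowed in place of segments.

\begin{problem}
Are there triangle-free families of $n$ segments in which every subfamily of pairwise disjoint segments has size at most $(1+o(1))\,n/\log_\varphi\log n$?
\end{problem}

Walczak \cite{Wal15} obtained the bound $O(n/\log\log n)$ from a weighted version of the construction in \cite{PKK+14}.

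\end{document}
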